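\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tA}{\widetilde A}
\newcommand{\eps}{\varepsilon}
\newcommand{\waysubset}{\subseteq\!\subseteq}

\title[Schanuel's lemma for Hilbert C*-modules]{Schanuel's lemma for Hilbert C*-modules and the uniqueness of Kasparov stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be countably generated Hilbert C*-modules and let $M_0$ and $N_0$ be arbitrary closed submodules. We show that every isometric module isomorphism $M/M_0\to N/N_0$ lifts to a unitary $M\oplus N_0\to N\oplus M_0$. For $M_0=MI$ and $N_0=NI$ this turns a relation in the Cuntz semigroup, found by Ciuperca, Robert and Santiago for $\sigma$-unital ideals $I$, into an isomorphism of modules valid for all ideals. We deduce a stabilization theorem in which the lifts form a contractible space, and a version of it for all locally compact groups. This answers two questions of those authors. We also show that countably generated Hilbert modules are projective over every C*-algebra.
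\end{abstract}

\maketitle

\section{Introduction}
Since the work of Coward, Elliott and Ivanescu \cite{cei}, the Cuntz semigroup of a C*-algebra $A$ can be studied through the countably generated Hilbert C*-modules over $A$. Cuntz equivalence of modules is weaker than isomorphism (see \cite{brown-ciuperca}). One may therefore ask, of any identity in the Cuntz semigroup, whether there is an isomorphism behind it. Here we take up this question for the identity that governs quotients.

Let $I$ be a $\sigma$-unital, closed, two-sided ideal of $A$, and let $M$ and $N$ be countably generated Hilbert $A$-modules. Ciuperca, Robert and Santiago proved in \cite[Theorem 1]{crs} that
\begin{equation}\label{old}
[M/MI]\leq [N/NI]\Longleftrightarrow [M]+[NI]\leq [N]+[MI].
\end{equation}
They also proved that an isomorphism $M/MI\to N/NI$ lifts to an isomorphism $M\oplus l_2(I)\to N\oplus l_2(I)$ (\cite[Theorem 2]{crs}). Antoine, Perera, Robert and Thiel later derived \eqref{old}, for separable $A$, from order-theoretic axioms satisfied by the Cuntz semigroup (\cite[Theorem 2.5]{aprt}).

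Our main result gives an isomorphism in place of Cuntz equivalence, needs no infinite stabilization, and replaces $MI$ and $NI$ by arbitrary closed submodules. It has the form of Schanuel's lemma in homological algebra. The quotient $M/M_0$ by a closed submodule is in general only a Banach module; we write $\dot m$ for the class of $m$. Given $\phi\colon M/M_0\to N/N_0$, let us say that a map $\Phi\colon M\oplus E\to N\oplus F$ \emph{lifts} $\phi$ if the first coordinate of $\Phi(m,x)$ represents $\phi(\dot m)$ for all $(m,x)$. If both maps are bijective, this means that $\Phi$ carries $M_0\oplus E$ onto $N_0\oplus F$ and induces $\phi$ on the quotients.

\begin{theorem}\label{main}
Let $M$ and $N$ be countably generated Hilbert modules over a C*-algebra $A$, let $M_0\subseteq M$ and $N_0\subseteq N$ be closed submodules, and let $\phi\colon M/M_0\to N/N_0$ be an isomorphism of Banach $A$-modules.

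(i) The map $\phi$ lifts to an isomorphism of Banach $A$-modules
\[
\Phi\colon M\oplus N_0\to N\oplus M_0.
\]

(ii) The lift $\Phi$ can be chosen unitary if and only if $\phi$ is isometric.

(iii) If $M_0$ and $N_0$ are countably generated (as is automatic for separable $A$), then $M\oplus N_0$ and $N\oplus M_0$ are isomorphic Hilbert modules, whether or not $\phi$ is isometric.
\end{theorem}

In particular, for every closed two-sided ideal $I$ we have
\[
M/MI\cong N/NI\Longleftrightarrow M\oplus NI\cong N\oplus MI,
\]
where $\cong$ denotes isomorphism of Hilbert modules. We show by examples that the countability assumptions in Theorem \ref{main} cannot be removed.

For Cuntz comparison no countability is needed at all. Given Banach $A$-modules $X$ and $Y$, write $X\precsim Y$ if, for every finite subset of $X$ and every $\eps>0$, some bounded module map $Y\to X$ has its range within $\eps$ of each point of that subset. For Hilbert modules this is the Cuntz preorder (Lemma \ref{preorder}).

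\begin{theorem}\label{cuntz}
Let $M_0\subseteq M$ and $N_0\subseteq N$ be closed submodules of arbitrary Hilbert $A$-modules. If $M/M_0\precsim N/N_0$, then $M\oplus N_0\precsim N\oplus M_0$. The converse holds when $M_0=MI$ and $N_0=NI$ for a closed two-sided ideal $I$.
\end{theorem}

After stabilization, the lift in Theorem \ref{main} becomes unique in the sense of homotopy theory.

\begin{theorem}\label{stable}
In the setting of Theorem \ref{main}, suppose that $\phi$ is isometric, and let $I$ be a closed two-sided ideal with $M_0\subseteq MI$ and $N_0\subseteq NI$. Then the set of unitaries
\[
\Phi\colon M\oplus l_2(I)\to N\oplus l_2(I)
\]
that lift $\phi$ is nonempty, and it is contractible in the strict topology. If $I$ is $\sigma$-unital, it is also contractible in the norm topology.
\end{theorem}

The existence statement extends \cite[Theorem 2]{crs} to all ideals and all submodules. For $M=N=0$, the norm statement is the Kuiper theorem of Mingo \cite{mingo} and of Cuntz and Higson \cite{cuntz-higson}. Theorem \ref{stable} answers the question on the unitary group of the relative multiplier algebra $M(A,I)$ that closes \cite[Section 6]{crs}. For ideals that are not $\sigma$-unital we obtain norm contractibility only after replacing $l_2(I)$ by a larger sum of copies of $I$. We do not know whether this enlargement is necessary.

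Section \ref{prelim} contains the two lifting results on which the proofs rest. One of them removes the separability hypothesis from the projectivity theorem of Brown and Lin \cite{brown-lin}. Sections \ref{proofmain}, \ref{cuntzsection} and \ref{multipliers} prove the three theorems above. In the last section we show that the lifts can be chosen $G$-continuous for any locally compact group $G$, which settles the problem raised in the final remark of \cite{crs}.

\section{Preliminaries on Hilbert C*-modules}\label{prelim}
Our general reference is \cite{lance}. We write $B(M,N)$ and $K(M,N)$ for the adjointable and the compact operators. A \emph{module map} is a bounded $A$-linear map, not assumed to be adjointable. Hilbert $A$-modules are also regarded as modules over the unitization $\tA$. Ideals are closed and two-sided. If $I$ is an ideal, then every module map $M\to N$ sends $MI$ into $NI$, and the norm of the Hilbert $A/I$-module $M/MI$ is the quotient norm.

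We shall use three facts about a countably generated module $M$. First, $K(M)$ contains a positive element with dense range (\cite{mingo-phillips}). Second, if $T\colon M\to N$ is a module map that is bounded from below, then $M\cong TM$ (\cite[Theorem 4.1]{frank}; see also \cite[Theorem 3.1]{brown-close}). Third, $M\oplus l_2(\tA)\cong l_2(\tA)$, by Kasparov's Stabilization Theorem \cite{kasparov}. Multiplying this isomorphism by an arbitrary ideal $I$, we get
\begin{equation}\label{absorb}
MI\oplus l_2(I)\cong l_2(I).
\end{equation}

Computations involving modules $H_1,\dots,H_n$ will take place in the bidual of the linking algebra $K(H_1\oplus\dots\oplus H_n\oplus\tA)$. There $\langle x,y\rangle=x^*y$, and the rank one operators are the products $xy^*$. Let $F$ be a closed submodule of $H$. Then $K(F)$ is a hereditary subalgebra of $K(H)$, and its elements map $H$ into $F$. An increasing approximate unit $(e_\lambda)$ of $K(F)$ satisfies $e_\lambda x\to x$ for $x\in F$. It converges strongly to a projection $e_F$, and $K(F)^{**}=e_FK(H)^{**}e_F$. We put $p_F:=1_H-e_F$.

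Part (ii) of the next lemma adapts an inequality of Paschke \cite{paschke} to quotients.

\begin{lemma}\label{norms}
(i) If $R\in K(E,H)$, then $\|p_FR\|=\lim_\lambda\|(1-e_\lambda)R\|$. For $x\in H$, the norm of $\dot x$ in $H/F$ is $\|p_Fx\|$.

(ii) If $\phi\colon M/M_0\to N/N_0$ is a module map and $\phi(\dot x)=\dot y$, then
\[
y^*p_{N_0}y\leq \|\phi\|^2\,x^*p_{M_0}x.
\]

(iii) If $R\in B(E,H)$, the map $E\to H/F$ induced by $R$ has norm $\|p_FR\|$.
\end{lemma}
\begin{proof}
(i) The net $R^*(1-e_\lambda)R$ in $K(E)$ decreases to $R^*p_FR$. By Dini's argument on the quasi-state space of $K(E)$, its norms decrease to $\|R^*p_FR\|$. Now use
\[
\|p_FR\|\leq \|(1-e_\lambda)R\|\leq\|(1-e_\lambda)^{1/2}R\|.
\]
The second assertion follows, since $\|p_Fx\|\leq\|\dot x\|\leq\|(1-e_\lambda)x\|$.

(ii) Let $(e_\lambda)$ be an approximate unit of $K(M_0)$. Put $x_\lambda=(1-e_\lambda)x$ and $b=(x_\lambda^*x_\lambda+\eps)^{-1/2}\in\tA$. Then $\|x_\lambda b\|\leq 1$, and $\phi$ sends the class of $x_\lambda b$ to that of $yb$. By (i), $\|p_{N_0}yb\|\leq\|\phi\|$. That is, $y^*p_{N_0}y\leq\|\phi\|^2(x_\lambda^*x_\lambda+\eps)$. Let $\eps\to0$ and pass to the limit in $\lambda$.

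(iii) Let $c$ be the norm of the induced map. By (i), $c\leq\|p_FR\|$. By (ii), the element $Z=c^2-R^*p_FR$ of $K(E)^{**}$ satisfies $x^*Zx\geq0$ for all $x\in E$. Every nondegenerate representation of $K(E)$ is a direct sum of representations on spaces $E\otimes_\pi \mathcal H_\pi$, where $\pi$ is a representation of $\tA$ with a cyclic vector $\xi$. The vectors $x\otimes\xi$ are dense in such a space. Hence $Z\geq0$.
\end{proof}

The following theorem implies that a countably generated Hilbert module is projective, with module maps as morphisms. For separable $A$ projectivity was proved by Brown and Lin \cite{brown-lin}; for quotients by ideals compare \cite[Theorem 4.13]{brown-close}. The inductive step in the proof is a matrix completion in the spirit of Parrott \cite{parrott}.

\begin{theorem}\label{projective}
Let $M$ be a countably generated Hilbert $A$-module and let $N_0$ be a closed submodule of a Hilbert $A$-module $N$. Every module map $\phi\colon M\to N/N_0$ with $\|\phi\|<1$ lifts to a contractive module map $S\colon M\to N$.
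\end{theorem}
\begin{proof}
Since $M$ is an orthogonal summand of $l_2(\tA)$, we may assume that $M=l_2(\tA)$, with standard basis $(\delta_n)$. It suffices to find representatives $y_n\in N$ of $\phi(\delta_n)$ such that $\|\sum_{i\leq n}y_iy_i^*\|<1$ for all $n$. For then
\[
\Big\|\sum_{i=k}^n y_ia_i\Big\|^2\leq\Big\|\sum_{i=k}^na_i^*a_i\Big\|,
\]
and $S((a_i)):=\sum_i y_ia_i$ is the desired lift.

Suppose that $y_1,\dots,y_{n-1}$ have been found, and put $s=\sum_{i<n}y_iy_i^*$. Let $y$ be any representative of $\phi(\delta_n)$, and consider the row $R=(y_1,\dots,y_{n-1},y)\in K(\tA^n,N)$. By Lemma \ref{norms} (iii), $\|p_{N_0}R\|\leq\|\phi\|<1$. By Lemma \ref{norms} (i), there is a positive contraction $e\in K(N_0)$ such that $f=1-e$ satisfies $\theta:=\|fR\|^2<1$. The operators $d=1-s$ and $g=1-fsf$ are positive and invertible. Set
\[
y_n:=dfg^{-1}fy.
\]
Since $g-df=e(1+sf)$ has range in $N_0$, we have $y_n\equiv fy\equiv y$ modulo $N_0$. Moreover, $fdf\leq g$ and $fyy^*f\leq\theta-fsf\leq\theta g$. Hence
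\[
y_n^*d^{-1}y_n=y^*fg^{-1}(fdf)g^{-1}fy\leq y^*fg^{-1}fy\leq\theta.
\]
Thus $y_ny_n^*\leq\theta d$, and $s+y_ny_n^*\leq\theta+(1-\theta)s$ has norm less than $1$.
\end{proof}

The second tool is the noncommutative Urysohn lemma for $\sigma$-unital algebras, which is due to L. G. Brown (\cite[Section 3]{brown-semi}). We include a proof in the language of modules.

\begin{theorem}\label{urysohn}
Let $F_+$ and $F_-$ be closed submodules of a countably generated Hilbert module $H$ such that $p_{F_+}p_{F_-}=0$. Then there is $h\in B(H)$ with $0\leq h\leq1$, $hH\subseteq F_+$ and $(1-h)H\subseteq F_-$.
\end{theorem}
\begin{proof}
Write $p_\pm=p_{F_\pm}$, and let $k\in K(H)$ be a positive contraction with dense range. Suppose that $a_\pm\in K(F_\pm)^+$ and that $r:=1-a_+-a_-\geq\delta>0$. We claim that, given $\eps>0$, there are $b_\pm\in K(F_\pm)^+$ such that $r'=r-b_+-b_-$ is positive and invertible and $\|kr'k\|<\eps$.

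We have $p_+rp_-=0$. So the range projection $P$ of $r^{1/2}p_+$ annihilates $r^{1/2}p_-$. The positive contractions
\[
r_+=r^{1/2}(1-P)r^{1/2},\qquad r_-=r^{1/2}Pr^{1/2}
\]
satisfy $r_++r_-=r$ and $r_\pm p_\pm=0$. Hence $r_\pm\in K(F_\pm)^{**}$. By Kaplansky's density theorem, there are nets of positive contractions $b_{\pm,\lambda}\in K(F_\pm)$ converging strongly to $r_\pm$. Put $z_\lambda=b_{+,\lambda}+b_{-,\lambda}-r$. The positive part $(z_\lambda)_+$ lies in $K(H)$, because $z_\lambda+1$ does. The pairs $((z_\lambda)_+,kz_\lambda k)$ tend strongly to $0$, and hence weakly to $0$ in the Banach space $K(H)\oplus K(H)$.

Let $\eta>0$. Taking convex combinations, we obtain $b'_\pm\in K(F_\pm)^+$ such that $z=b'_++b'_--r$ satisfies $z\leq\eta$ and $\|kzk\|\leq\eta$. Put $t=(1+2\eta/\delta)^{-1}$ and $b_\pm=tb'_\pm$. Then $b_++b_-\leq t(1+\eta/\delta)r$ and $t(1+\eta/\delta)<1$, so $r'$ is positive and invertible. Also $r'=(1-t)r-tz$, whence $\|kr'k\|\leq2\eta/\delta+\eta$. This proves the claim.

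Starting from $a_\pm=0$, the claim produces increasing sequences $a_{\pm,n}\in K(F_\pm)^+$ with $r_n=1-a_{+,n}-a_{-,n}\geq0$ and $\|kr_nk\|\to0$. For $m\geq n$ we have $0\leq a_{\pm,m}-a_{\pm,n}\leq r_n\leq1$, so that $\|(a_{\pm,m}-a_{\pm,n})k\|^2\leq\|kr_nk\|$. As $kH$ is dense, the two sequences converge pointwise on $H$. Their limits are positive operators with ranges in $F_+$ and $F_-$ and with sum $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
\begin{proof}
Put $H=M\oplus N$ and $H_0=M_0\oplus N_0$, and consider the closed submodules
\[
F_\pm:=\{\,(m,n)\in H\mid \phi(\dot m)=\pm\dot n\,\}.
\]
They contain $H_0$, and $F_++F_-=H$.

(i) By Theorem \ref{projective}, there are module maps $S\colon M\to N$ and $S'\colon N\to M$ that induce $\phi$ and $\phi^{-1}$. The maps
\begin{align*}
\alpha\colon M\oplus N_0&\to F_+, & \alpha(m,n)&=(m,Sm+n),\\
\beta\colon N\oplus M_0&\to F_+, & \beta(n,m)&=(S'n+m,n),
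\end{align*}
are isomorphisms of Banach modules. The first coordinate of $\beta^{-1}\alpha(m,n)$ is $Sm+n$. So $\beta^{-1}\alpha$ lifts $\phi$.

(iii) This follows from (i) and the theorem of Frank recalled in Section \ref{prelim}.

(ii) A unitary lift induces an isometry of the quotients. Conversely, suppose that $\phi$ is isometric. Apply Lemma \ref{norms} (ii) to $\phi$ and to $\phi^{-1}$, and polarize. We get
\[
n^*p_{N_0}n'=m^*p_{M_0}m'\quad\hbox{whenever }\phi(\dot m)=\dot n\hbox{ and }\phi(\dot m')=\dot n'.
\]
Since $p_{H_0}=p_{M_0}\oplus p_{N_0}$, it follows that $x^*p_{H_0}x'=0$ for $x\in F_+$ and $x'\in F_-$. Hence $e_{F_+}p_{H_0}e_{F_-}=0$. As $e_{H_0}\leq e_{F_\pm}$, this says that $e_{F_+}e_{F_-}=e_{H_0}$. In particular $e_{F_+}$ and $e_{F_-}$ commute. So $p_{F_+}p_{F_-}$ is a projection that annihilates $F_++F_-=H$, and it must be $0$.

Let $h$ be given by Theorem \ref{urysohn}, and put $Y=2h-1$. The map
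\begin{equation}\label{psi}
\psi\colon H/H_0\to H/H_0,\qquad \psi(\dot m,\dot n)=(\phi^{-1}\dot n,\phi\dot m),
\end{equation}
acts as $\pm1$ on $F_\pm/H_0$. Writing $x=hx+(1-h)x$, we see that the selfadjoint contraction $Y$ induces $\psi$. Let $T\in B(M,N)$ be the lower left corner of $Y$. Then $T$ is a contraction, $T$ induces $\phi$, and $T^*$ induces $\phi^{-1}$.

It follows that $1-T^*T$ maps $M$ into $M_0$. So does $D=(1-T^*T)^{1/2}$, being a norm limit of polynomials in $1-T^*T$ without constant term. Likewise, $D_*=(1-TT^*)^{1/2}$ maps $N$ into $N_0$. We now use the unitary dilation of Halmos \cite{halmos}:
\begin{equation}\label{dilation}
U:=\begin{pmatrix}T&D_*\\-D&T^*\end{pmatrix}\colon M\oplus N\to N\oplus M,
\qquad
U^*=\begin{pmatrix}T^*&-D\\D_*&T\end{pmatrix}.
\end{equation}
The operator $U$ lifts $\phi$, because $D_*N\subseteq N_0$. Since $DM$ and $T^*N_0$ lie in $M_0$, it maps $M\oplus N_0$ into $N\oplus M_0$. Since $D_*N$ and $TM_0$ lie in $N_0$, its inverse maps $N\oplus M_0$ into $M\oplus N_0$. The restriction of $U$ is therefore the desired unitary.
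\end{proof}

\emph{Remarks.} If $M_0\subseteq MI$ and $N_0\subseteq NI$ for an ideal $I$, the last argument also shows that $U$ restricts to a unitary
\begin{equation}\label{idealform}
M\oplus NI\to N\oplus MI
\end{equation}
that lifts $\phi$. When $M_0=MI$ and $N_0=NI$, the contraction $T$ can be obtained directly from the noncommutative Tietze theorem (\cite[Theorem 3]{crs}). Only \eqref{dilation} is then needed.

Let us show that the countability assumptions are necessary. (The failure of Frank's theorem without them is known; see \cite[Section 6]{brown-close}.) Let $A=C([0,\omega_1]\times[0,\omega])$, and consider the open sets
\[
X_1=[0,\omega_1]\times[0,\omega),\qquad X_2=[0,\omega_1)\times[0,\omega].
\]
A continuous function $t\colon X_2\to\C^k$ is eventually constant in the first variable. That is, $t(\alpha,n)=t_n$ for all large $\alpha$ and all $n\leq\omega$, and then $t_n\to t_\omega$. Recall also that, for $W$ open, a module map $C_0(W)\to A^k$ is multiplication by a bounded continuous function on $W$.

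\emph{Example 1. It is not enough that one of $M$ and $N$ be countably generated.} Let $M=C_0(X_1)$, $N=C_0(X_1\cup X_2)$ and $I=C_0(X_2)$. Then $M$ is countably generated, and $M/MI\cong C_0(X_1\setminus X_2)\cong N/NI$. Suppose that $N\oplus F$ and $M\oplus E$ were isomorphic Banach modules for some Hilbert $I$-modules $E$ and $F$. The corner $N\to M$ of such an isomorphism is invertible modulo $I$. So it is multiplication by a continuous function $t$ on $X_1\cup X_2$ that vanishes on $X_2\setminus X_1$ and is bounded away from $0$ on $X_1\setminus X_2$. Then $t_\omega=0$, while the numbers $t_n=t(\omega_1,n)$, $n<\omega$, stay away from $0$. This is a contradiction.

\emph{Example 2. Part (iii) fails for general submodules.} Let $M=N=A^2$, with basis $\delta_1,\delta_2$, and let
\[
M_0=\delta_1C_0(X_1)+\delta_2C_0(X_2),\qquad N_0=\delta_1C_0(X_1)+(\delta_1+\delta_2)C_0(X_2).
\]
An invertible scalar matrix carries $M_0$ onto $N_0$, so the quotients are isomorphic Banach modules. Suppose that $A^2\oplus M_0\cong A^2\oplus N_0$. Restricting to the summand $\delta_2C_0(X_2)$, we get an adjointable isometry $C_0(X_2)\to A^2\oplus N_0$. It is given by a continuous function $w$ from $X_2$ to the unit sphere of $\C^2\oplus\C^2$.

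By adjointability, $\langle w,\xi\rangle\in C_0(X_2)$ for every $\xi\in A^2\oplus N_0$. Hence $w_n\perp\xi(\omega_1,n)$. For $n<\omega$ the vectors $\xi(\omega_1,n)$ fill $\C^2\oplus\C\delta_1$. Therefore $w_n$, and also the limit $w_\omega$, lies in $0\oplus\C\delta_2$. But $w_\omega$ is a value of $w$ on $X_2\setminus X_1$, so it lies in $\C^2\oplus\C(\delta_1+\delta_2)$. Thus $w_\omega=0$, a contradiction.

\section{Cuntz semigroups}\label{cuntzsection}
We recall the comparison relation of \cite{cei}. For a closed submodule $F$ of $M$, one writes $F\waysubset M$ if some element of $K(M)^+$ acts as the identity on $F$. Then $M\preceq N$ means that every $F\waysubset M$ is isomorphic to some $F'\waysubset N$. On countably generated modules this preorder defines the order of the Cuntz semigroup. For results close to the next lemma, see \cite[Section 3]{brown-lin}.

\begin{lemma}\label{preorder}
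For arbitrary Hilbert $A$-modules, $M\preceq N$ if and only if $M\precsim N$.
\end{lemma}
\begin{proof}
Suppose that $M\preceq N$. Given finitely many vectors of $M$, we can find $k\in K(M)^+$ and $\eps>0$ such that $g=(k-\eps)_+$ moves them as little as we wish. The submodule $F=\overline{gM}$ satisfies $F\waysubset M$, so there is a module map $V\colon F\to N$ that preserves inner products. Since $g\in K(F)$, we have $Vg\in K(M,N)$. Its adjoint sends $Vx$ to $gx$ for $x\in F$. The range of $(Vg)^*\colon N\to M$ thus contains a dense subset of $F$. Hence $M\precsim N$.

Suppose that $M\precsim N$, and let $k\in K(M)^+$ act as the identity on $F$. The module $F_1=\overline{(k-1/2)_+M}$ is countably generated, $F\waysubset F_1$, and $\|kx\|\geq\|x\|/2$ on $F_1$. Approximate $k$ by a finite sum $\sum x_iz_i^*$, and then each $x_i$ by $\psi(y_i)$, for a module map $\psi\colon N\to M$. In this way we get $R=\sum y_iz_i^*\in K(M,N)$ with $\|k-\psi R\|<1/4$. So $R$ is bounded from below on $F_1$, and $F_1\cong RF_1$. This isomorphism carries $F$ onto some $F'\waysubset RF_1$. Since $K(RF_1)\subseteq K(N)$, we have $F'\waysubset N$.
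\end{proof}

\begin{proof}[Proof of Theorem \ref{cuntz}]
Take finitely many vectors $(m_i,n_i)\in M\oplus N_0$ and $\eps>0$. Choose a module map $\psi\colon N/N_0\to M/M_0$ and vectors $y_i\in N$ with $\|\psi(\dot y_i)-\dot m_i\|<\eps$. Choose $e\in K(N_0)$ with $\|en_i-n_i\|<\eps$. Replace $y_i$ by $(1-e')y_i+n_i$, where $e'$ is far enough along an approximate unit of $K(N_0)$. This does not change $\dot y_i$, and it ensures that $\|ey_i-n_i\|<\eps$.

Let $N_1$ be the closed submodule generated by the $y_i$. By Theorem \ref{projective}, the map $y\mapsto\psi(\dot y)$ on $N_1$ lifts to a module map $S\colon N_1\to M$. Pick $z_i\in M_0$ with $\|Sy_i+z_i-m_i\|<\eps$, and pick $k\in K(N_1)\subseteq K(N)$ with $\|Sky_i-Sy_i\|<\eps$. The module map
\[
N\oplus M_0\to M\oplus N_0,\qquad (n,m)\mapsto(Skn+m,\,en),
\]
sends $(y_i,z_i)$ to within $3\eps$ of $(m_i,n_i)$. Hence $M\oplus N_0\precsim N\oplus M_0$.

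For the converse, note that every module map $N\oplus MI\to M\oplus NI$ descends to the quotients by $I$, which are $N/NI$ and $M/MI$.
\end{proof}

By Lemma \ref{preorder}, applied over $A$ and over $A/I$, Theorem \ref{cuntz} contains \eqref{old}. Here is an application in which no ideal appears.

\begin{corollary}
If $E$ and $F$ are closed submodules of a Hilbert module, then
\[
\overline{E+F}\oplus(E\cap F)\preceq E\oplus F.
\]
If $E+F$ is closed, and $E$, $F$ and $E\cap F$ are countably generated, the two sides are isomorphic.
\end{corollary}
\begin{proof}
The natural map $F/(E\cap F)\to\overline{E+F}/E$ has dense range, and it is bijective if $E+F$ is closed. Apply Theorem \ref{cuntz} and Theorem \ref{main} (iii).
\end{proof}

\section{Stabilization and multiplier algebras}\label{multipliers}
In this section we prove Theorem \ref{stable}. On a set of unitaries, the strict topology is that of pointwise convergence of the operators and of their adjoints.

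Put $F=l_2(I)$. By \eqref{absorb} and \eqref{idealform} we have unitaries
\begin{equation}\label{chain}
M\oplus F\to M\oplus NI\oplus F\to N\oplus MI\oplus F\to N\oplus F.
\end{equation}
Their composition $\Phi_0$ lifts $\phi$, which proves existence. Now let $E=M\oplus F$ and $E_0=M_0\oplus F$. In either topology, $\Phi\mapsto\Phi_0^*\Phi$ is a homeomorphism from the set of unitary lifts onto the group
\[
\G:=\{\,u\in B(E)\mid u\hbox{ is unitary and }(u-1)E\subseteq E_0\,\}.
\]
It remains to contract $\G$. We follow the plan of Cuntz and Higson \cite{cuntz-higson}, using homotopies that do not move the quotient $E/E_0$. The first lemma is a relative Eilenberg swindle.

\begin{lemma}\label{swindle}
Let $E=E'\oplus F'$ be an orthogonal decomposition with $F'\subseteq E_0$ and $F'\cong F$. Let $\G'$ be the subgroup of $\G$ that fixes $F'$ pointwise. Then the inclusion $\G'\to\G$ is null-homotopic in the norm topology and in the strict topology.
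\end{lemma}
\begin{proof}
Put $L=E'I$. By \eqref{absorb}, $L\oplus F\cong EI\cong F$. Since $F\cong l_2(F)$, it follows that $F\cong l_2(L)\oplus F$. We may thus write
\[
E=(E'\oplus L\oplus L\oplus\cdots)\oplus F,
\]
where all the summands after $E'$ lie in $E_0$. The last summand will stay fixed.

Regard $u\in\G'$ as a unitary of $E'$. Then $u-1$ and $u^*-1$ have range in $E'\cap E_0\subseteq L$. Let $(q_t)_{t\in[0,1]}$ be a path of projections in $M_2(\C)$ from $1\oplus0$ to $0\oplus1$. The unitaries
\[
c_t(u):=(u\oplus1)\bigl(1+q_t\otimes(u^*-1)\bigr)
\]
of $E'\oplus E'$ run from $1$ to $u\oplus u^*$. Both $c_t(u)-1$ and its adjoint have range in $(E'\cap E_0)\oplus(E'\cap E_0)$. So $c_t(u)$ restricts to unitaries of $E'\oplus L$ and of $L\oplus L$. On $E'\oplus L\oplus L\oplus\cdots$, the paths
\[
u\oplus c_t(u^*)\oplus c_t(u^*)\oplus\cdots\quad\hbox{and}\quad c_t(u)\oplus c_t(u)\oplus\cdots
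\]
start at $u\oplus1$ and at $1$ respectively, and both end at $u\oplus u^*\oplus u\oplus\cdots$. They stay in $\G$, and they are jointly continuous in $(t,u)$ for either topology.
\end{proof}

\begin{lemma}\label{hump}
Suppose that $I$ is $\sigma$-unital, and let $\mathcal K\subseteq\G$ be norm compact. There are adjointable isometries $v,w\colon F\to E$, with ranges in $E_0$, such that $v^*w=0$ and $\|v^*uw\|\leq1/2$ for all $u\in\mathcal K$.
\end{lemma}
\begin{proof}
Choose $f_n\in I^+$ with $\sum f_n^2=1$ strictly. Then $(a_i)_i\mapsto(f_na_i)_{i,n}$ is an adjointable isometry from $F$ to $l_2(\N^2,I)$. Enumerate $\N^2$ as $(i_j,n_j)$, $j\geq1$, and put $g_j=f_{n_j}$. Let $\iota_k\colon I\to F\subseteq E$ be the coordinate embeddings. For any integers $k_1<l_1<k_2<l_2<\cdots$, the pointwise convergent sums
\[
v=\sum_j\iota_{k_j}g_j\iota_{i_j}^*,\qquad w=\sum_j\iota_{l_j}g_j\iota_{i_j}^*
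\]
are adjointable isometries with orthogonal ranges in $F$.

Put $u_{k,l}=\iota_k^*u\iota_l$. For $g\in I$ we have $\|u_{k,l}g\|\to0$ as $k\to\infty$ with $l$ fixed, and $\|gu_{k,l}\|\to0$ as $l\to\infty$ with $k$ fixed. Both limits are uniform on $\mathcal K$. So we can choose $k_1,l_1,k_2,\dots$ in turn, subject at each step to finitely many conditions, such that
\[
\|g_j\,u_{k_j,l_{j'}}\,g_{j'}\|\leq2^{-j-j'-1}\qquad(j,j'\geq1,\ u\in\mathcal K).
\]
Summing over $j$ and $j'$ gives $\|v^*uw\|\leq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
For the strict topology we use the isometries of Dixmier and Douady \cite{dixmier-douady}. Identify $F$ with $L_2[0,1]\otimes I$. For $1/2\leq t\leq1$, let $v_t$ be the isometry of $L_2[0,1]$ onto $L_2[0,t]$ given by rescaling, and put $V_t=1_M\oplus(v_t\otimes1)$. Then
\[
(t,u)\mapsto1+V_t(u-1)V_t^*
\]
is a strictly continuous homotopy in $\G$. At $t=1$ it is the identity of $\G$. At $t=1/2$ its values fix $L_2[1/2,1]\otimes I$ pointwise. By Lemma \ref{swindle}, $\G$ is strictly contractible.

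Now let $I$ be $\sigma$-unital, and give $\G$ the norm topology. The operators $x\in B(E)$ with $xE+x^*E\subseteq E_0$ form a C*-algebra $\mathcal D$. By polar decomposition, $\G$ is a deformation retract of the open set of invertible elements in $1+\mathcal D$. An open subset of a Banach space is contractible if it is weakly contractible (\cite{palais}). It is therefore enough to contract an arbitrary compact set $\mathcal K\subseteq\G$ inside $\G$.

Let $a,b\colon F\to E$ be adjointable isometries with ranges in $E_0$ and with $\|b^*a\|\leq1/2$. For $t\in[0,1]$ put
\[
d=a-b,\qquad z_t=t(1-b^*a)+i(1-t),\qquad \rho_t(a,b)=1-t\,dz_t^{-1}d^*.
\]
The operator $z_t$ is invertible, since $|t+i(1-t)|>t/2$. The identity $z_t+z_t^*=td^*d$ shows that $\rho_t(a,b)$ is unitary, and it lies in $\G$ because $dF\subseteq E_0$. We have $\rho_0(a,b)=1$. Since $d^*a=z_1$, we also have $\rho_1(a,b)a=b$.

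Let $v$ and $w$ be given by Lemma \ref{hump}. For $u\in\mathcal K$ the isometry $uw$ has range in $E_0$. So
\[
(t,u)\mapsto\rho_t(v,w)\,\rho_t(uw,v)\,u
\]
is a norm continuous homotopy in $\G$. It starts at the inclusion of $\mathcal K$, and it ends at a map whose values fix $wF$ pointwise. Lemma \ref{swindle}, with $F'=wF$, finishes the proof.
\end{proof}

Let $M(A,I)$ denote the kernel of the homomorphism $M(A)\to M(A/I)$. The hypotheses of the next corollary are those of the question in \cite[Section 6]{crs}.

\begin{corollary}
Let $A$ be $\sigma$-unital, and let $I$ be a stable, $\sigma$-unital ideal such that $A\cong A\oplus I$ as Hilbert $A$-modules. Then the group of unitaries in $1+M(A,I)$ is contractible in the norm topology and in the strict topology.
\end{corollary}
\begin{proof}
Stability gives $I\cong l_2(I)$. So there is a unitary $A\to A\oplus l_2(I)$, and it necessarily carries $I$ onto $I\oplus l_2(I)$. It identifies the group in question with $\G$, for $M=A$ and $M_0=I$.
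\end{proof}

If $I\neq A$, the full unitary group of $M(A,I)+\C1$ is the product of this group with $\T$. It thus has the homotopy type of a circle.

\emph{Remark.} Let $I$ be any ideal, let $\kappa$ be an infinite cardinal bounding the size of an approximate unit of $I$, and let $\Lambda$ be a set with $|\Lambda|>\kappa$. Then the existence and the norm contractibility in Theorem \ref{stable} hold with $F=l_2(\Lambda,I)$. Only Lemma \ref{hump} needs a new proof. The matrix $(u_{k,l})_{k,l\in\Lambda}$ of an operator has at most $\kappa$ nonzero entries in each row and column. As $\mathcal K$ is separable, $\Lambda$ splits into blocks of size at most $\kappa$ for which the matrices of all $u\in\mathcal K$ are block diagonal. Group the blocks into two sets of cardinality $|\Lambda|$. The corresponding coordinate isometries satisfy $v^*w=0$ and $v^*uw=0$.

\emph{Question.} Does norm contractibility hold with $F=l_2(I)$ for every ideal? This includes Kuiper's theorem for the multiplier algebras of arbitrary stable C*-algebras. Such an algebra is properly infinite and has trivial K-theory, but by \cite{rrt} these two properties alone should not be expected to suffice, since proper infiniteness does not imply $K_1$-injectivity.

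\section{Equivariant version of Theorems \ref{main} and \ref{stable}}
Let $G$ be a locally compact group acting continuously on $A$. By a $G$-$A$-module we mean a Hilbert $A$-module with a compatible continuous action of $G$, as in \cite{kasparov}. The group acts on module maps by $(g\cdot T)x=g\cdot T(g^{-1}\cdot x)$. A module map $T$ is \emph{$G$-continuous} if $g\mapsto g\cdot T$ is norm continuous. On $L_2(G,E)$ the action is $(g\cdot\xi)(s)=g\cdot\xi(g^{-1}s)$, and $\lambda_g$ denotes left translation of scalar functions.

The lifts of \cite{crs} come from a polar decomposition, which may destroy $G$-continuity. The formula \eqref{dilation} involves only continuous functional calculus, and so avoids this difficulty.

\begin{theorem}\label{equivariant}
Let $M$ and $N$ be countably generated $G$-$A$-modules with invariant closed submodules $M_0$ and $N_0$. Let $\phi\colon M/M_0\to N/N_0$ be a $G$-continuous isometric isomorphism of Banach modules.

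(i) The map $\phi$ lifts to a $G$-continuous unitary $M\oplus N_0\to N\oplus M_0$.

(ii) If $I$ is an invariant ideal with $M_0\subseteq MI$ and $N_0\subseteq NI$, then $\phi$ lifts to a $G$-continuous unitary
\[
M\oplus L_2(G,l_2(I))\to N\oplus L_2(G,l_2(I)).
\]

If $G$ is compact and $\phi$ is equivariant, both lifts can be chosen equivariant.
\end{theorem}
\begin{proof}
(i) We keep the notation of Section \ref{proofmain}. Let $\mathcal N$ be the C*-algebra of all $G$-continuous $Z\in B(H)$ such that $Z$ and $Z^*$ leave $H_0$ invariant. Its elements commute with $p_{H_0}$, so $Z\mapsto p_{H_0}Z$ is a $*$-homomorphism on $\mathcal N$. By Lemma \ref{norms} (iii), the map $\dot Z$ induced on $H/H_0$ has norm $\|p_{H_0}Z\|$. Hence $\{\dot Z\mid Z\in\mathcal N\}$ is norm closed.

Let $Y$ be a selfadjoint contraction inducing the map $\psi$ of \eqref{psi}. For $f\in C_c(G)^+$ with integral $1$, put
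\[
Y_fx=\int f(g)\,(g\cdot Y)x\,dg.
\]
Then $Y_f$ is selfadjoint, it leaves $H_0$ invariant, and $\|g\cdot Y_f-Y_f\|\leq\|\lambda_gf-f\|_1$. So $Y_f\in\mathcal N$. Since $\psi$ is $G$-continuous, $\dot Y_f\to\psi$ in norm as the support of $f$ shrinks to the identity. Therefore $\psi=\dot Z$ for some $Z\in\mathcal N$. As $p_{H_0}Z=p_{H_0}Y$ is a selfadjoint contraction, functional calculus in $\mathcal N$ allows us to take $Z$ to be a selfadjoint contraction too.

Use $Z$ in place of $Y$ to define $T$. Then $T$, $D$ and $D_*$ are $G$-continuous. Hence so are the unitary $U$ of \eqref{dilation} and its restrictions. If $G$ is compact and $\phi$ is equivariant, take $Z=Y_f$ with $f$ constant; then $U$ is equivariant.

(ii) Put $F=L_2(G,l_2(I))$. In view of (i) and \eqref{chain}, we only need a $G$-continuous unitary $MI\oplus F\to F$, and likewise for $N$. This is the equivariant stabilization theorem (\cite{kasparov}, \cite{mingo-phillips}), except that $MI$ need not be countably generated. We give the argument.

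Let $V\colon M\to l_2(\tA)$ be an adjointable isometry, and let $f\in C_c(G)$ satisfy $\|f\|_2=1$. The formula
\[
(Wm)(s)=f(s)\,(s\cdot V)m
\]
defines an isometry $W\colon M\to L_2(G,l_2(\tA))$, with adjoint $W^*\xi=\int\overline{f(s)}(s\cdot V^*)\xi(s)\,ds$. The operator $g\cdot W$ is given by the same formula with $\lambda_gf$ in place of $f$. Hence $\|g\cdot W-W\|\leq\|\lambda_gf-f\|_2$. Restrict $W$ to an adjointable isometry $MI\to F$, and put $P=WW^*$. Then
\[
(x,\xi_1,\xi_2,\dots)\mapsto\bigl(Wx+(1-P)\xi_1,\ P\xi_1+(1-P)\xi_2,\ P\xi_2+(1-P)\xi_3,\ \dots\bigr)
\]
is a $G$-continuous unitary from $MI\oplus l_2(F)$ to $l_2(F)$. It is equivariant when $G$ is compact and $f$ is constant. Finally, $l_2(F)\cong F$ equivariantly.
\end{proof}

\emph{Remark.} For noncompact $G$ one cannot ask for an equivariant lift in (ii). Take $A=I=\C$, $M=M_0=\C$ with the trivial action, and $N=0$. Then $M\oplus L_2(G,l_2(\C))$ has a nonzero invariant vector, while $L_2(G,l_2(\C))$ has none.

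\end{document}
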